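\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Riemann minimal hypersurfaces from a single catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Kaabachi
and Pacard that Riemann's minimal surfaces have analogues in $\R^{n+1}$ for
every $n\geq 3$. The proof involves no gluing. One Dirichlet problem, posed
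on a domain of a fixed catenoid, yields a minimal hypersurface bounded by two
parallel $(n-1)$-planes, and Schwarz reflection extends it to the periodic
example.

\medskip

\noindent{\bf R\'esum\'e.} Nous donnons une d\'emonstration courte, sans
recollement, du th\'eor\`eme de Kaabachi et Pacard sur les analogues des
surfaces de Riemann dans $\R^{n+1}$, $n\geq 3$. Un seul probl\`eme de
Dirichlet, pos\'e sur un domaine d'une cat\'eno\"{\i}de fixe, fournit une
hypersurface minimale bord\'ee par deux $(n-1)$-plans parall\`eles, que l'on
prolonge par r\'eflexion de Schwarz.

\section{Introduction and statement of results}

Riemann's examples are simply periodic embedded minimal surfaces in $\R^3$
with infinitely many horizontal planar ends. They are usually obtained from
their foliation by circles and lines, which reduces the problem to ordinary
differential equations. They also have a second description. The part lying
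between two consecutive ends is a minimal annulus bounded by two parallel
lines, and half-turns about these lines generate the whole surface
\cite{MP,Rom}.

The first description has no counterpart in $\R^{n+1}$ for $n\geq3$, because
a minimal hypersurface foliated by spheres in parallel hyperplanes is then
rotational \cite{Jag}. Kaabachi and Pacard \cite{KP} nevertheless constructed
analogues of Riemann's examples in all dimensions, by a connected sum. We show
that the second description does extend, and that it leads to a much shorter
proof of their theorem.

We write points of $\R^{n+1}$ as $(x,x^{n+1})$, with
$x=(x^1,\bar x)\in\R\times\R^{n-1}$, and the standard basis as
${\bf e}_1,\dots,{\bf e}_{n+1}$. Let $\G$ be the group of the maps
\[
(x^1,\bar x,x^{n+1})\longmapsto(\sigma x^1,\bar R\,\bar x,\sigma x^{n+1}),
\qquad \sigma=\pm1,\quad \bar R\in O(n-1).
\]
It is generated by its elements with $\sigma=-1$, and it contains
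$-\mathrm{Id}$. A \emph{horizontal hyperplanar end} is a vertical graph, over
the complement of a compact subset of $\R^n$, of a function which tends to a
constant at infinity and whose gradient tends to $0$.

\begin{theorem}\label{th}
Let $n\geq3$. There are $\e_0>0$ and a continuous family
$(\Sigma_\e)_{\e\in(0,\e_0)}$ of connected, complete, properly embedded
minimal hypersurfaces of $\R^{n+1}$ with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma_\e$ is invariant under $\G$ and under the translations
$\Z\,{\bf d}_\e$, where ${\bf d}_\e={\bf e}_1+\e\,{\bf e}_{n+1}$.
\item[(ii)] $\Sigma_\e$ has infinitely many horizontal hyperplanar ends, at
the heights $(2k+1)\e/4$, $k\in\Z$.
\item[(iii)] The quotient $\Sigma_\e/\Z\,{\bf d}_\e$ is homeomorphic to
$\Sn\times S^1$ with two punctures, which correspond to its two hyperplanar
ends. Its total curvature $\int|A|^n$ is finite.
\item[(iv)] No two of the $\Sigma_\e$ differ by a similarity.
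\end{enumerate}
\end{theorem}

Items (i)--(iii) are the main theorem of \cite{KP}, with the explicit value
$h_\e=\e$ for the vertical component of the period. As is customary, the
topological type $\Sn\times S^1$ stated there refers to the quotient with its
ends filled in.

The proof rests on the fact that, for $n\geq3$, the catenoid lies in a slab
$\{|x^{n+1}|<a\}$ and is asymptotic to its two faces. Remove the part
$\{x^1>L\}$ of the upper end and the part $\{x^1<-L\}$ of the lower end. What
remains is exactly minimal, and its boundary is within $O(L^{2-n})$ of the two
parallel $(n-1)$-planes
\[
\ell_\pm:=\{x^1=\pm L,\ x^{n+1}=\pm a\}.
\]
So we only have to move the boundary slightly. This is possible for large $L$,
because the catenoid has no decaying Jacobi field invariant under
$-\mathrm{Id}$. Once the boundary is $\ell_+\cup\ell_-$, reflection gives the
periodicity and the maximum principle gives the embeddedness.

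In \cite{KP}, a neck and a hyperplane with two holes are perturbed separately,
each with arbitrary boundary data. Their Cauchy data are then matched, at a
carefully chosen radius, by a third fixed point argument which also adjusts a
tilt and a height. This method goes back to Fakhi and Pacard \cite{FP}; for
later gluing constructions of hypersurfaces with hyperplanar ends see
\cite{Cou,AM}. The present proof has one linear estimate and one fixed point
argument, with no approximate solution to build and no parameter to adjust.
It uses only the maximum principle, Schauder theory and the Fredholm
alternative, as found in \cite[Chapters 3, 5 and 6]{GT}.

Several ingredients are borrowed. The group $\G$ comes from \cite{KP}. The
coordinates on the catenoid, the transverse field which is vertical on the
ends, the power barriers, and the comparison with a translation Jacobi field
in Lemma~\ref{le:ker} are taken from \cite{FP,KP}. Proving a uniform weighted
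estimate by contradiction is a standard device. Choe and Hoppe \cite{CH}
obtained higher dimensional Schwarz and Scherk hypersurfaces by solving
Dirichlet problems for graphs and applying half-turns, and Choe and Soret
\cite{CS} studied obstructions for minimal hypersurfaces in a slab bounded by
two flats. What we add is the reduction of Theorem~\ref{th} to a Dirichlet
problem on the catenoid itself.

Section 2 solves this Dirichlet problem. Section 3 carries out the reflection
and proves the theorem.

\section{The $n$-catenoid and a Dirichlet problem on it}

Set
\[
\vph(t):=\cosh((n-1)t)^{\frac1{n-1}},\qquad
\psi(t):=\int_0^t\vph^{2-n},\qquad
\tau:=\frac{\vph'}{\vph}=\tanh((n-1)t).
\]
The function $\vph$ is comparable to $e^{|t|}$, so $a:=\psi(+\infty)$ is
finite. The $n$-catenoid $C$ is the minimal hypersurface parameterized by
\[
X(t,z):=(\vph(t)\,z,\psi(t)),\qquad (t,z)\in\R\times\Sn ,
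\]
and we identify it with this cylinder. Its metric is $\vph^2g_0$, where
$g_0:=dt^2+g_{\Sn}$. It has the unit normal $N:=(-\vph^{1-n}z,\tau)$, and
$|A|^2=n(n-1)\vph^{-2n}$. Each half $\{\pm t>0\}$ is a vertical graph over
$\{|x|>1\}$, and $|x|=\vph$ on $C$. The group $\G$ preserves $C$, the normal
$N$ is equivariant, and $-\mathrm{Id}$ acts by $(t,z)\mapsto(-t,-z)$.

\subsection{Jacobi fields on the $n$-catenoid}

The Jacobi operator of $C$ is $J:=\Delta+|A|^2$, where
\[
\Delta=\vph^{-n}\,\partial_t(\vph^{n-2}\,\partial_t\,\cdot\,)
+\vph^{-2}\Delta_{\Sn}.
\]
Dilations and translations preserve minimality. Hence $J$ annihilates
\[
X\cdot N=\psi\,\tau-\vph^{2-n}\qquad\text{and}\qquad
N\cdot{\bf e}_1=-\vph^{1-n}z^1 .
\]

\begin{lemma}\label{le:ker}
Let $w$ be a solution of $Jw=0$ on $C$ which tends to $0$ at infinity and
satisfies $w(-t,-z)=w(t,z)$. Then $w=0$.
\end{lemma}

\begin{proof}
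Let $Y$ be a spherical harmonic of degree $j$, with eigenvalue
$\lambda_j=j(j+n-2)$. It suffices to show that
$v(t):=\int_{\Sn}w(t,z)\,Y(z)\,dz$ vanishes. This function tends to $0$ at
infinity, has the parity of $j$, and solves
\begin{equation}\label{eq:ode}
(\vph^{n-2}v')'+n(n-1)\,\vph^{-n}v=\lambda_j\,\vph^{n-2}v .
\end{equation}
If $j=0$, the even solutions of \eqref{eq:ode} are the multiples of
$X\cdot N$, which tends to $a\neq0$. So $v=0$.

Let $j\geq1$ and suppose that $v\not\equiv0$. Since $\vph^{1-n}$ solves
\eqref{eq:ode} for $j=1$, the quotient $q:=v/\vph^{1-n}$ satisfies
\[
(\vph^{-n}q')'=(\lambda_j-\lambda_1)\,\vph^{-n}q .
\]
Changing the sign of $v$ if necessary, we have $q(0)=0<q'(0)$ when $j$ is odd.
When $j$ is even we have $q'(0)=0<q(0)$ and $\lambda_j>\lambda_1$. In both
cases $q>0$ for small $t>0$, and $\vph^{-n}q'$ is positive and nondecreasing
for as long as $q$ stays positive, hence for all $t>0$. Thus
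$q'\geq c\,\vph^n$ for $t\geq1$, with $c>0$. Integrating gives
$v\geq c'\vph$ for large $t$, with $c'>0$, which is a contradiction.
\end{proof}

\subsection{Linear analysis on the cut catenoid}

Fix $\alpha\in(0,1)$ and $\nu\in(0,n-2)$; for instance $\nu=1/2$ works for
every $n\geq3$. From now on $L$ is large, and $c$ denotes positive constants
which do not depend on $L$. The cut catenoid is the closed, connected,
$\G$-invariant domain
\[
\Omega_L:=C\setminus\big(\{t>0,\ x^1>L\}\cup\{t<0,\ x^1<-L\}\big).
\]
It contains $\{\vph\leq L\}$, and $\vph\geq L$ on its boundary. Let
$\cC^k_\mu$ be the space of $\G$-invariant functions on $\Omega_L$ for which
\[
\|w\|_{k,\mu}:=\|\vph^{\mu}w\|_{C^{k,\alpha}(\Omega_L,\,g_0)}
\]
is finite, and put
\[
\cE_L:=\{w\in\cC^2_\nu\ :\ w=0\text{ on }\partial\Omega_L\},\qquad
\cF_L:=\cC^0_{\nu+2}.
\]

The operator $\vph^2\Delta=\partial_t^2+(n-2)\tau\,\partial_t+\Delta_{\Sn}$ is
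uniformly elliptic for $g_0$, and its coefficients are bounded with all their
derivatives. Near a point $p\in\partial\Omega_L$, use $x/\vph(p)$ as a chart,
on a ball of radius $1/4$. In this chart $\Omega_L$ is a half-ball, and $g_0$
and its inverse are bounded with all their derivatives, independently of $p$
and $L$. The local Schauder estimates, in the interior and at the boundary,
therefore give
\begin{equation}\label{eq:sch}
\|w\|_{2,\nu}\leq c\,\Big(\|\Delta w\|_{0,\nu+2}
+\sup_{\Omega_L}\vph^\nu|w|\Big)
\end{equation}
for every invariant $w\in C^{2,\alpha}_{\rm loc}(\Omega_L)$ which vanishes on
$\partial\Omega_L$.

\begin{proposition}\label{pr:lin}
For all large $L$, the operator $J:\cE_L\to\cF_L$ is an isomorphism, and
$\|w\|_{2,\nu}\leq c\,\|Jw\|_{0,\nu+2}$ for all $w\in\cE_L$.
\end{proposition}

\begin{proof}
We first prove the same statement for $\Delta$. As $C$ is minimal, we have
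$\Delta|X|^2=2n$, and so
\[
\Delta|X|^{-\nu}=-\nu\,|X|^{-\nu-2}\big(n-(\nu+2)\,|\nabla|X||^2\big)
\leq-\nu\,(n-2-\nu)\,|X|^{-\nu-2}.
\]
Note that $|X|$ is comparable to $\vph$. Given $f\in\cF_L$, solve
$\Delta w=f$ with zero boundary values on smooth compact domains which exhaust
$\Omega_L$. By the maximum principle, these solutions are bounded by
$c\,\|f\|_{0,\nu+2}\,|X|^{-\nu}$. A subsequence converges to a solution on
$\Omega_L$ which obeys the same bound and vanishes on $\partial\Omega_L$. By
the maximum principle again, it is the only such solution tending to $0$ at
infinity, so it is $\G$-invariant. With \eqref{eq:sch}, this shows that
$\Delta:\cE_L\to\cF_L$ is an isomorphism whose inverse is bounded
independently of $L$. In particular
\begin{equation}\label{eq:lap}
\|w\|_{2,\nu}\leq c\,\|Jw\|_{0,\nu+2}+c\,\big\||A|^2w\big\|_{0,\nu+2}
\qquad\text{for } w\in\cE_L .
\end{equation}

Next, $\vph^2|A|^2=n(n-1)\vph^{2-2n}$. Hence for each $s\geq1$ there is $c_s$,
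independent of $L$, such that
\begin{equation}\label{eq:cpt}
\big\||A|^2w\big\|_{0,\nu+2}\leq
c_s\,\|w\|_{C^1(\Omega_L\cap\{|t|\leq s\})}+c\,e^{(2-2n)s}\,\|w\|_{2,\nu}.
\end{equation}
By the Arzel\`a--Ascoli theorem, multiplication by $|A|^2$ is thus compact from
$\cE_L$ to $\cF_L$. So $J$ is Fredholm of index $0$, and only the estimate
remains to be proved.

If it fails, there are $L_i\to\infty$ and $w_i\in\cE_{L_i}$ with
$\|w_i\|_{2,\nu}=1$ and $\|Jw_i\|_{0,\nu+2}\to0$. A subsequence converges in
$C^2_{\rm loc}(C)$ to a $\G$-invariant solution of $Jw=0$ with
$|w|\leq\vph^{-\nu}$. This limit is $0$ by Lemma~\ref{le:ker}. Letting
$i\to\infty$ and then $s\to\infty$ in \eqref{eq:cpt}, we find
$\||A|^2w_i\|_{0,\nu+2}\to0$. Then \eqref{eq:lap} gives
$\|w_i\|_{2,\nu}\to0$, a contradiction.
\end{proof}

\subsection{Nonlinear analysis}

Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$
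outside $[-2,2]$. The vector field
\[
V:=\chi(t)\,N+(1-\chi(t))\,\tau^{-1}\,{\bf e}_{n+1}
\]
along $C$ is $\G$-equivariant and satisfies $V\cdot N=1$. For $w\in\cC^2_\nu$
we put
\[
X_w:=X+w\,V .
\]
This map is $\G$-equivariant. Where $|t|\geq2$, it parameterizes the vertical
graph of $\psi+w/\tau$.

\begin{lemma}\label{le:nl}
There is $\delta>0$, independent of $L$, with the following property. If
$\|w\|_{2,\nu}\leq\delta$, then $X_w$ is a proper embedding of $\Omega_L$. Its
mean curvature is $H(w)=Jw+Q(w)\in\cF_L$, where $Q(0)=0$ and
\[
\|Q(w_1)-Q(w_2)\|_{0,\nu+2}\leq
c\,\big(\|w_1\|_{2,\nu}+\|w_2\|_{2,\nu}\big)\,\|w_1-w_2\|_{2,\nu}
\]
for all $w_1,w_2$ of norm at most $\delta$.
\end{lemma}

\begin{proof}
Use the coordinate $t$ and a finite atlas of $\Sn$, and set
$\xi:=\vph^{-1}(w,\partial w,\partial^2w)$. The functions
$\vph^{-1}\partial X$, $\vph^{-1}\partial^2X$ and $V$ are bounded with all
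their derivatives, and $\vph^{-1}dX$ is an isometry for $g_0$. So $X_w$ is an
immersion when $\xi$ is small. The mean curvature (the trace of the second
fundamental form) is a smooth function of the first and second derivatives of
the immersion, homogeneous of degree $-1$. Therefore
\[
H(w)=\vph^{-1}\,\Phi(t,z,\xi),
\]
where $\Phi$ and all its derivatives are uniformly bounded for small $\xi$.
We have $\Phi(t,z,0)=0$. The linear part of $H(w)$ is $Jw$, since $V\cdot N=1$
and tangential variations of a minimal hypersurface do not contribute. By
Taylor's formula,
\[
Q(w)=\vph^{-1}B(t,z,\xi)[\xi,\xi],
\]
where the quadratic form $B$ is bounded with all its derivatives. Since
$\|\vph^{1+\nu}\xi\|_{C^{0,\alpha}}\leq c\,\|w\|_{2,\nu}$, the estimate
follows, even with the weight $2\nu+3$ in place of $\nu+2$. The function
$H(w)$ is invariant because $X_w$ and $N$ are equivariant.

The map $X_w$ is proper because $X_w-X$ is bounded. For injectivity, suppose
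that $X(p)+sV(p)=X(p')+s'V(p')$ with $|s|,|s'|\leq\delta$, and take $\delta$
small. If $p$ and $p'$ both lie in the compact set $\{|t|\leq3\}$, then $p=p'$
by the tubular neighborhood theorem for the transverse field $V$. Otherwise,
since $|X(p)-X(p')|\leq c\,\delta$, they lie in the same component of
$\{|t|\geq2\}$. There $V$ is vertical and $C$ is a graph, so again $p=p'$.
\end{proof}

The boundary values we want are those of the invariant function
\[
b_L:=\big(1-\chi(2\vph/L)\big)\,|\tau|\,(a-|\psi|).
\]
Indeed $\psi+b_L/\tau=\pm a$ where $\vph\geq L$ and $\pm t>0$. So if $w=b_L$ on
$\partial\Omega_L$, then $X_w$ maps $\partial\Omega_L$ onto
$\ell_+\cup\ell_-$. The function $a-|\psi|=\int_{|t|}^\infty\vph^{2-n}$ is
$O(\vph^{2-n})$ on the ends, as are its derivatives, and $b_L$ vanishes where
$\vph\leq L/2$. Hence
\begin{equation}\label{eq:b}
\|b_L\|_{2,\nu}\leq c\,L^{\nu+2-n},
\end{equation}
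which tends to $0$ as $L\to\infty$.

\begin{proposition}\label{pr:sol}
If $\delta$ is fixed small enough, then for all large $L$ there is a unique
$w_L\in b_L+\cE_L$ with $\|w_L\|_{2,\nu}\leq\delta$ and $H(w_L)=0$. It
satisfies $\|w_L\|_{2,\nu}\leq c\,L^{\nu+2-n}$, and it depends continuously on
$L$, locally in $C^2$.
\end{proposition}

\begin{proof}
Let $J^{-1}:\cF_L\to\cE_L$ be the inverse given by Proposition~\ref{pr:lin}.
The solutions we seek are the fixed points of
\[
F(w):=b_L-J^{-1}\big(Jb_L+Q(w)\big)
\]
in the closed ball of radius $\delta$ of $\cC^2_\nu$. By Lemma~\ref{le:nl}, we
can fix $\delta$, independently of $L$, so that $F$ is $\frac12$-Lipschitz on
this ball. By \eqref{eq:b}, $\|F(0)\|_{2,\nu}\leq c\,L^{\nu+2-n}\leq\delta/2$
for large $L$. So $F$ maps the ball to itself and has a unique fixed point
there, of norm at most $2\,\|F(0)\|_{2,\nu}$.

If $L_i\to L$, the uniform bound shows that every subsequence of $(w_{L_i})$
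has a further subsequence converging locally in $C^2$ to a solution of the
same problem on $\Omega_L$. By uniqueness, the limit is $w_L$.
\end{proof}

\section{The reflection construction}

We now prove Theorem~\ref{th}. Fix a large $L$ and let
$M:=X_{w_L}(\Omega_L)$. This is a connected, $\G$-invariant, properly embedded
minimal hypersurface with boundary $\ell_+\cup\ell_-$. Define
\[
T:=2L\,{\bf e}_1+2a\,{\bf e}_{n+1},\qquad
\Sigma:=\bigcup_{k\in\Z}\,(M+kT).
\]
Elements of $\G$ send $T$ to $\pm T$, so $\Sigma$ is invariant under $\G$ and
under $\Z\,T$. The half-turn about $\ell_+$,
\[
\cR(x^1,\bar x,x^{n+1}):=(2L-x^1,\ \bar x,\ 2a-x^{n+1}),
\]
is an element of $\G$ followed by the translation $T$. Hence $\cR(M)=M+T$.

\medskip

\noindent{\it Step 1. The pieces do not overlap.}
The function $x^{n+1}$ is harmonic and nonconstant on $M$. Its boundary values
and its limits at infinity are $\pm a$. By the strong maximum principle,
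$|x^{n+1}|<a$ in the interior of $M$. The interiors of the pieces $M+kT$
therefore lie in disjoint open slabs, and consecutive pieces meet exactly
along $\ell_++kT=\ell_-+(k+1)T$.

\medskip

\noindent{\it Step 2. The pieces join smoothly.}
The part of $M$ where $t\geq2$ is the graph of $a+u$ over
$\{|x|\geq\vph(2),\ x^1\leq L\}$, where
\[
u:=\psi-a+w_L/\tau .
\]
The function $u$ is $C^{2,\alpha}$ up to the boundary, vanishes on
$\{x^1=L\}$, and solves
\begin{equation}\label{eq:mse}
(1+|\nabla u|^2)\sum_i u_{ii}=\sum_{i,j}u_i\,u_j\,u_{ij}.
\end{equation}
On $\{x^1=L\}$ we have $u_i=u_{ij}=0$ for $i,j\geq2$, so \eqref{eq:mse} gives
$u_{11}=0$ there. The odd extension $u(2L-x^1,\bar x):=-u(x^1,\bar x)$ is thus
a $C^2$ solution of \eqref{eq:mse}, hence a smooth one. The graph $E$ of the
extended function $a+u$ consists of the upper part of $M$ and its image under
$\cR$, which is the lower part of $M+T$. Together with Step 1, this shows that
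$\Sigma$ is a connected, smooth, properly embedded minimal hypersurface. In
particular it is complete.

\medskip

\noindent{\it Step 3. Ends and total curvature.}
The graph $E$ lies over the complement of two balls in $\R^n$. Since
$w_L\in\cC^2_\nu$, we have
\[
|\nabla^ku|=O(|x|^{-\nu-k})\quad\text{as }|x|\to\infty,\qquad k=0,1,2 .
\]
So $E$ is a horizontal hyperplanar end at height $a$. On it
$|A|=O(|x|^{-\nu-2})$, so $\int_E|A|^n<\infty$. Now $\Sigma$ is the union of
the translates under $\Z\,T$ of $E$ and of the compact neck
$X_{w_L}(\{|t|\leq2\})$. Thus $\Sigma$ has a hyperplanar end at each height
$(2k+1)a$, and $\Sigma/2\Z\,T$ has two ends and finite total curvature.

\medskip

\noindent{\it Step 4. Topology.}
A fundamental domain for $\Sigma/2\Z\,T$ is $M\cup\cR(M)$. The half-turn $\cR$
is the identity on $\ell_+$, and it coincides with the translation $2T$ on
$\ell_-$. Hence $\Sigma/2\Z\,T$ is the double of $M\cong\Omega_L$ along its
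boundary.

Choose a diffeomorphism $f:\R\to(0,\infty)$ equal to $\vph$ for $t\geq1$ and to
$1/\vph$ for $t\leq-1$. The map $(t,z)\mapsto y=f(t)\,z$ identifies $C$ with
$S^n\setminus\{0,\infty\}$, where $S^n=\R^n\cup\{\infty\}$. The two regions
removed from $C$ become $\{y^1>L\}$ and $\{y^1<-L|y|^2\}$. These are round
balls of $S^n$ with disjoint closures, and their boundaries pass through
$\infty$ and $0$ respectively. A M\"obius transformation makes their
boundaries concentric. So $\Omega_L$ is $\Sn\times[0,1]$ with one point removed
from each boundary component, and its double is $\Sn\times S^1$ minus two
points.

\medskip

\noindent{\it Step 5. Normalization.}
For small $\e>0$, take $L:=a/\e$ and $\Sigma_\e:=\frac1{4L}\,\Sigma$. The
period $2T$ becomes ${\bf d}_\e$, and (i)--(iii) follow. The family is
continuous by Proposition~\ref{pr:sol}. By Step 1, the asymptotic hyperplane of
each hyperplanar end meets $\Sigma_\e$ exactly in an $(n-1)$-plane. For two
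consecutive ends, the distance between the hyperplanes divided by the distance
between these $(n-1)$-planes is $\e/\sqrt{1+\e^2}$. This ratio is invariant
under similarities, which proves (iv) and completes the proof of
Theorem~\ref{th}. \hfill$\Box$

\begin{remark}
The vector ${\bf d}_\e/2$ is also a period. Since $N$ points up on the upper
end of $C$ and down on the lower end, this translation exchanges the two sides
of $\Sigma_\e$, and the corresponding quotient is not orientable. This is why
(iii) concerns ${\bf d}_\e$, which spans two necks, just as for Riemann's
surfaces.
\end{remark}

\begin{remark}
The limiting shape of the ends described in the introduction of \cite{KP} also
follows. By Proposition~\ref{pr:sol} and \eqref{eq:mse}, every subsequential
limit of $L^{n-2}u(Ly)$ as $L\to\infty$ is harmonic on
$\{y^1<1\}\setminus\{0\}$, vanishes on $\{y^1=1\}$, and equals
$-\frac1{n-2}|y|^{2-n}+O(|y|^{-\nu})$. Since $0<\nu<n-2$, the remainder extends
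harmonically across $0$ and tends to $0$ at infinity. By the maximum
principle, the limit is
\[
\frac1{n-2}\,\big(|y-2{\bf e}_1|^{2-n}-|y|^{2-n}\big).
\]
\end{remark}

\end{document}
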